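\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Hess}{\mathring{\nabla}^2}
\newcommand{\qeda}{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\begin{center}{\bf\large
Exact multiplicity of solutions to semilinear elliptic equations\\[2mm]
from the Chern--Simons and the gravitational Maxwell\\[2mm]
gauged $O(3)$ sigma models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the solutions of two self-dual equations with measure data. The first one,
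$$
-\Delta u+\lambda\frac{e^{-u}(1-e^{-u})}{(1+\sigma e^{-u})^3}=4\pi\sum_{j=1}^kn_j\delta_{p_j}\quad\text{in a flat torus},\leqno(C)
$$
describes the periodic vortices of the Chern--Simons--Higgs model ($\sigma=0$) and of the Chern--Simons gauged $O(3)$ sigma model ($\sigma>0$). For $\sigma=0$, the works of Caffarelli--Yang and Tarantello provide at least two solutions when $\lambda$ exceeds a critical value $\lambda_*$. We prove that with one vortex per cell there are exactly two solutions for $\lambda>\lambda_*$, exactly one for $\lambda=\lambda_*$ and none for $\lambda<\lambda_*$. This holds for every lattice and every $\sigma\geq0$, and no symmetry is assumed. With $N$ vortices, every solution has Morse index at most $2N-1$.

The second equation governs the gravitational Maxwell gauged $O(3)$ sigma model in the plane. In an explicit range of parameters, where infinitely many solutions had been asserted, we show that the solutions with a given flux form a single analytic curve as the coupling constant varies. For each value of this constant their number is finite. It is at most two for topological and type II solutions without anti-vortices, and it can be arbitrarily large when anti-vortices are present.
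\end{abstract}

\noindent{\bf Keywords}: Gauged Sigma Model; Chern--Simons Vortex; Exact Multiplicity; Morse Index.
\smallskip

\noindent{\small{\bf MSC2020}: 35J61, 35B32, 35R06, 81T13.}

\tableofcontents

\section{Introduction}

The question addressed in this article is the exact number of solutions of two equations with measure data. The first is posed in a flat torus $T=\R^2/\Lambda$, with $\lambda>0$ and $\sigma\geq0$:
\begin{equation}\label{CS}
-\Delta u+\lambda\frac{e^{-u}(1-e^{-u})}{(1+\sigma e^{-u})^3}=4\pi\sum_{j=1}^kn_j\delta_{p_j}\quad{\rm in}\;\;T.
\end{equation}
The second is posed in the plane:
\begin{equation}\label{GM}
-\Delta u+{\bf P}\frac{e^u}{(1+e^u)^{1+a}}=4\pi\sum_{j=1}^kn_j\delta_{p_j}-4\pi\sum_{j=1}^lm_j\delta_{q_j}\quad{\rm in}\;\;\R^2,
\end{equation}
where $a>0$, $A_0>0$ and
$$
{\bf P}(x)=A_0\prod_{j=1}^k|x-p_j|^{-2an_j}.
$$
The vortex points $p_j$ and the anti-vortex points $q_j$ are all distinct, their multiplicities $n_j$ and $m_j$ are positive integers, $k\geq1$ and $l\geq0$. We write $N=\sum n_j$, $M=\sum m_j$ and $t_\pm=\max\{\pm t,0\}$.

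\begin{definition}\label{def}
A solution of (\ref{CS}) or (\ref{GM}) is a classical solution away from the points $p_j,q_j$ such that $u+2n_j\ln|x-p_j|$ is bounded near $p_j$ and $u-2m_j\ln|x-q_j|$ is bounded near $q_j$. A solution of (\ref{GM}) has exponent $\beta\in\R$ if $u(x)=\beta\ln|x|+O(1)$ as $|x|\to\infty$. It is called non-topological of type I if $\beta<0$, topological if $\beta=0$, and non-topological of type II if $\beta>0$.
\end{definition}

We denote by $\iota(u)$ the number of nonpositive eigenvalues of the operator linearized at $u$, that is, the Morse index plus the nullity. For (\ref{GM}) this operator is taken on the Riemann sphere, see Section 2.2. A solution is strictly stable if $\iota(u)=0$.

The two nonlinearities are neither monotone, nor convex, nor concave. Their logarithms are concave, and all our results rest on this property.

\subsection{Physical models and related equations}

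For $\sigma=0$, (\ref{CS}) is the self-dual equation of the Chern--Simons--Higgs model of Hong, Kim and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW}. The Higgs field has modulus $e^{-u/2}$, and $\lambda$ is proportional to the inverse square of the Chern--Simons coefficient. For $\sigma>0$ it is the self-dual equation of the Chern--Simons gauged $O(3)$ sigma model \cite{KLL,BLLO} with vortices of one sign. Solutions in $T$ are vortex lattices, and $N=1$ is the basic Abrikosov configuration, with one flux quantum per cell. The fundamental existence result is due to Caffarelli and Yang and to Tarantello.

\begin{teo}\label{known}\cite{CY,T1}
Let $\sigma=0$. There exists $\lambda_*>0$ such that (\ref{CS}) has no solution if $\lambda<\lambda_*$, at least one if $\lambda=\lambda_*$, and at least two if $\lambda>\lambda_*$.
\end{teo}

Similar lower bounds hold for $\sigma>0$ \cite{CN} and for a generalized model \cite{HS}. Much is also known when $\lambda\to\infty$. The solution converging to the vacuum is then unique \cite{Ch,T2}, and the behavior of the other ones is described in \cite{CK}. For $N=1$, Tarantello's second solution converges, after normalization, to a solution of a mean field equation, which is unique by a theorem of Lin and Wang \cite{LW}. For $N\geq2$ bubbling solutions may appear \cite{LY}. These asymptotic results do not bound the number of solutions for intermediate values of $\lambda$. Exact counts are available for radial solutions in the plane \cite{CFL}, but a torus allows no reduction to an ordinary differential equation. To our knowledge, it was not known for any lattice whether Theorem \ref{known} gives all the solutions when $N=1$, nor whether the solution at $\lambda_*$ is unique.

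Equation (\ref{GM}) arises when the Maxwell gauged $O(3)$ sigma model of Schroers \cite{Sc} is coupled with gravity, $a$ being proportional to Newton's constant, see \cite{Y}. Up to a fixed factor, the spatial metric is ${\bf P}(1+e^u)^{-a}|dx|^2$. We denote its area by
\begin{equation}\label{area}
\mathcal A=\int_{\R^2}{\bf P}(1+e^u)^{-a}dx.
\end{equation}
Solutions of type I were obtained for $aN<1$ by Chae \cite{Chae} and Song \cite{So}. Chen, Hajaiej and V\'eron \cite{CHV}, whose paper is the starting point of ours, undertook the classification of all three types. We shall work under the hypothesis
\begin{equation}\label{fin}
an_j<1<aN\quad\text{for }j=1,\dots,k,
\end{equation}
which means that ${\bf P}\in L^1(\R^2)$. The total magnetic flux of a solution with exponent $\beta$ is then $2\pi[2(N-M)+\beta]$, so that $\beta>-2(N-M)$ is necessary. In this regime \cite{CHV} asserts that there are unbounded sequences of solutions of each type. We shall see in Proposition \ref{nonex} that such sequences do not exist, so that the multiplicity problem has to be taken up again.

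A related equation comes from the Abelian Higgs model coupled with gravity on the sphere. For it, two solutions were found in \cite{HSo}, existence and uniqueness at fixed area were proved in \cite{FPY,AGGPY}, and the shape of the bifurcation diagram is discussed in \cite{Yao}. We do not study that model here, but these works suggested the questions we ask about (\ref{GM}).

\subsection{Main results}

Our main theorem solves the one-vortex periodic problem for all values of the parameters.

\begin{teo}\label{main}
Let $T$ be any flat torus, $\sigma\geq0$ and $N=1$. There exists $\lambda_*>0$ such that (\ref{CS}) has
\smallskip

\noindent$(i)$ no solution if $\lambda<\lambda_*$;
\smallskip

\noindent$(ii)$ exactly one solution if $\lambda=\lambda_*$;
\smallskip

\noindent$(iii)$ exactly two solutions if $\lambda>\lambda_*$. One of them is strictly stable, and the other is nondegenerate with Morse index one.
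\smallskip

\noindent Moreover, all the pairs $(\lambda,u)$ lie on one smooth curve, which has a single turning point. Every solution is invariant under the isometries of $T$ which fix the vortex point.
\end{teo}

The same count holds for the symmetric solutions of several multi-vortex lattices, such as the honeycomb and kagome lattices, see Corollary \ref{crystal}. For arbitrary configurations we obtain a bound on the index which does not depend on the coupling constant or on the position of the vortices.

\begin{teo}\label{index}
$(i)$ Every solution of (\ref{CS}) satisfies $\iota(u)\leq2N-1$.
\smallskip

\noindent$(ii)$ If (\ref{fin}) holds, every solution of (\ref{GM}) with exponent $\beta$ satisfies $\iota(u)\leq2\lceil a(N+\frac12\beta_+)\rceil-3$.
\end{teo}

When the bound in $(ii)$ is equal to one, the solutions of the gravitational model can be classified.

\begin{teo}\label{grav}
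Assume (\ref{fin}), and let $\beta$ satisfy
\begin{equation}\label{win}
\beta>-2(N-M)\quad{\rm and}\quad a(2N+\beta_+)\leq4.
\end{equation}
$(i)$ The pairs $(A_0,u)$, where $A_0>0$ and $u$ is a solution of (\ref{GM}) with exponent $\beta$, form a single real-analytic curve. The area $\mathcal A$ is strictly monotone along this curve, and therefore determines both $A_0$ and $u$.
\smallskip

\noindent$(ii)$ For each $A_0$ the number of solutions with exponent $\beta$ is finite. There exists $A_*>0$ such that it is zero if $A_0<A_*$, at least one if $A_0=A_*$, and at least two if $A_0>A_*$.
\smallskip

\noindent$(iii)$ If in addition $M=0$ and $\beta\geq2aN-4$, this number is exactly one for $A_0=A_*$ and exactly two for $A_0>A_*$.
\end{teo}

Under (\ref{win}) the condition $\beta\geq2aN-4$ is automatic for topological and type II solutions. The condition $M=0$ cannot be removed.

\begin{teo}\label{many}
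For every integer $L$ there exist $N\geq3$, $A_0>0$ and distinct points $p_1,\dots,p_N$, $q_1,\dots,q_{N-1}$ such that (\ref{GM}), with $a=2/N$ and all multiplicities equal to one, has at least $L$ topological solutions.
\end{teo}

Table 1 collects these counts. We do not determine the number of all the solutions of (\ref{CS}) when $N\geq2$, nor that of (\ref{GM}) outside the range (\ref{fin}), (\ref{win}).

\begin{table}[htb]
\centering\small
\caption{Number of solutions, according to the position of $\lambda$ or $A_0$ relative to its critical value}\smallskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Equation & Assumptions & below & at & above\\ \hline
(\ref{CS}) & $N=1$ & $0$ & $1$ & $2$\\ \hline
(\ref{GM}) & (\ref{fin}), (\ref{win}), $M=0$, $\beta\geq2aN-4$ & $0$ & $1$ & $2$\\ \hline
(\ref{GM}) & (\ref{fin}), (\ref{win}) & $0$ & finite, $\geq1$ & finite, $\geq2$, no universal bound\\ \hline
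\end{tabular}
\end{table}

The proofs use two conformal metrics attached to a solution. The density of the first is a primitive of the nonlinearity, and Bochner's formula in this metric controls the spectrum of the linearized operator. The density of the second is the nonlinearity itself, and the same formula there shows that all turning points turn in the same direction. The difficulty in Theorem \ref{main} is that both metrics have a cone of angle $4\pi$ at the vortex. This is a concentration of negative curvature, and it makes both computations diverge. We cancel the first divergence with a harmonic one-form of the torus. The resulting inequality gives a uniqueness theorem, which forces every solution to be even, and evenness cancels the second divergence.

Several ingredients have antecedents. Proposition \ref{spec} is an inequality of H\"ormander type, like the one behind Berndtsson's convexity theorem \cite{Be}; nondegeneracy at fixed area for gravitating vortices appears in \cite{FPY}. Deducing uniqueness from a backward continuity path is the idea of Bando and Mabuchi \cite{BM}. Identity (\ref{foldid}) is akin to Schumacher's formula for families of K\"ahler--Einstein metrics \cite{Sch}. Counting solutions through the direction of the turning points is the method of Korman, Li and Ouyang \cite{KLO} in the radial case. For the Gel'fand problem, whose nonlinearity is convex, non-radial diagrams were obtained in \cite{Su,BJ}.

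Section 2 puts both equations in a common form and gathers the estimates needed at the singular points. Theorem \ref{index} is proved in Section 3. The curve of solutions is constructed in Section 4, and its turning points are analyzed in Section 5, which contains the proof of Theorem \ref{main}. Section 6 treats multiple solutions and nonexistence for (\ref{GM}).

\section{Preliminary}

\subsection{A related problem with log-concave nonlinearity}

Let $X$ be the round sphere or a flat torus, with its metric $g_*$ scaled to have area one. Differential operators and integrals refer to $g_*$ unless another metric is indicated. Let $S\subset X$ be finite. Near $s\in S$ we use a holomorphic coordinate $z$ centered at $s$, the Euclidean one on a torus. We write $A\asymp B$ when $A/B$ lies between two positive constants. Consider
\begin{equation}\label{P}
-\Delta u+\lambda Kf(u)=4\pi\sum_{s\in S}\nu_s\delta_s\quad{\rm in}\;\;X,
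\end{equation}
where $\lambda>0$, $\nu_s\in\R$ and $\nu:=\sum\nu_s>0$. A solution is a classical solution in $X\setminus S$ such that $u+2\nu_s\ln|z|$ is bounded near each $s$. The following two assumptions are in force from now on.
\smallskip

\noindent$(\mathcal K)$ {\it The function $K$ is smooth and positive in $X\setminus S$, the metric $Kg_*$ is flat, and $K\asymp|z|^{2\alpha_s}$ near $s$ with $\alpha_s>-1$. If $X$ is a torus, then $K=1$ and all the $\nu_s$ are positive.}
\smallskip

\noindent$(\mathcal F)$ {\it The function $f$ is smooth in $\R$, its derivatives are bounded in $[0,\infty)$, and $f(u)\asymp e^{-au}$ as $u\to+\infty$ for some $a>0$. For some $b\in\{0,-\infty\}$, $f$ is positive in $(b,\infty)$ and $H:=\ln f$ satisfies $H''<0$ there. If $b=0$, then $f<0$ in $(-\infty,0)$ and all the $\nu_s$ are nonnegative. If $b=-\infty$, then $f(u)\asymp e^u$ as $u\to-\infty$ and the derivatives of $f$ are bounded in $\R$.}
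\smallskip

By the Gauss--Bonnet formula, $-\sum\alpha_s$ is the Euler characteristic of $X$. We set
\begin{equation}\label{gam}
\gamma_s=\alpha_s+a(\nu_s)_+,\qquad\hat\gamma_s=\gamma_s+(\nu_s)_-,\qquad
d=\left\{\begin{array}{ll}\sum_s\lceil\gamma_s\rceil&\text{on the sphere},\\[1mm]\sum_s\lceil\gamma_s\rceil-1&\text{on a torus}.\end{array}\right.
\end{equation}
Notice that $\gamma_s>-1$, and that $\lceil\gamma_s\rceil=0$ whenever $\gamma_s\leq0$.

Equation (\ref{CS}) has this form with $a=1$ and $b=0$, since rescaling $T$ only changes $\lambda$ and
$$
H''(u)=-\frac{e^{-u}}{(1-e^{-u})^2}-\frac{3\sigma e^{-u}}{(1+\sigma e^{-u})^2}.
$$
In this case
\begin{equation}\label{dCS}
\gamma_{p_j}=\hat\gamma_{p_j}=n_j,\qquad d=N-1.
\end{equation}
Under (\ref{fin}), equation (\ref{GM}) with exponent $\beta$ has this form on $X=\R^2\cup\{\infty\}$, with $\lambda=A_0$, $\lambda Kg_*={\bf P}|dx|^2$, $b=-\infty$ and $H''(u)=-(1+a)e^u(1+e^u)^{-2}$. The pair $(\alpha_s,\nu_s)$ is $(-an_j,n_j)$ at $p_j$, $(0,-m_j)$ at $q_j$, and $(aN-2,\beta/2)$ at infinity. Hence $\nu=N-M+\beta/2$ and
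\begin{equation}\label{dGM}
\gamma_{p_j}=\hat\gamma_{p_j}=\gamma_{q_j}=0,\quad\hat\gamma_{q_j}=m_j,\quad\gamma_\infty=a(N+\tfrac12\beta_+)-2,\quad\hat\gamma_\infty=\gamma_\infty+\tfrac12\beta_-,\quad d=\lceil\gamma_\infty\rceil.
\end{equation}

Let $G(u)=\int_u^\infty f$ and, in $(b,\infty)$, $F=-\ln G$. Thus $f=F'G$ and
\begin{equation}\label{fp}
f'=(F''-F'^2)G.
\end{equation}

\begin{lemma}\label{F}
In $(b,\infty)$ there holds $0<F'<a$ and $F''>0$, and $F''G$ is bounded. The function $H'$ is bounded in $[c,\infty)$ for each $c>b$, and in $\R$ if $b=-\infty$.
\end{lemma}
{\bf Proof.} The function $H'$ is decreasing. By $(\mathcal F)$ it tends to $-a$ at $+\infty$, and to $1$ at $-\infty$ when $b=-\infty$. This gives the last assertion. Next,
$$
\frac1{F'(u)}=\int_0^\infty e^{H(u+\tau)-H(u)}d\tau.
$$
The right-hand side exceeds $1/a$, and its derivative is negative because $H'(u+\tau)<H'(u)$. Finally $F''G=f'+F'f$ is bounded.\qeda

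\subsection{Regularity}

Fix $p>1$ such that $K\in L^p(X)$, and put
$$
\CD=W^{2,p}(X)\cap C^\infty(X\setminus S)\subset C(X)\cap H^1(X).
$$
Let $U$ be the function with mean zero such that $-\Delta U=4\pi\sum\nu_s\delta_s-4\pi\nu$. Then $U+2\nu_s\ln|z|$ is smooth near $s$, and $U$ is bounded from below if $b=0$.

\begin{proposition}\label{reg}
A function $u$ is a solution of (\ref{P}) if and only if $u=U+w$, where $w\in W^{2,p}(X)$ and
\begin{equation}\label{Pw}
\Delta w=\lambda Kf(U+w)-4\pi\nu\quad{\rm in}\;\;X.
\end{equation}
In this case $w\in\CD$, $\inf u>0$ if $b=0$, and
\begin{equation}\label{flux}
\lambda\int_XKf(u)=4\pi\nu.
\end{equation}
Near each $s\in S$,
\begin{equation}\label{dens}
KG(u)\asymp|z|^{2\gamma_s}\quad{\rm and}\quad Kf(u)\asymp|z|^{2\hat\gamma_s}.
\end{equation}
\end{proposition}
{\bf Proof.} If $u$ is a solution, $w=u-U$ is bounded and satisfies (\ref{Pw}) in $X\setminus S$, with a right-hand side in $L^p(X)$. The singularities are therefore removable, and $w\in\CD$ by elliptic regularity. The converse is clear, and (\ref{flux}) follows by integration.

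Let $b=0$. The function $\varphi=\min\{u,0\}$ belongs to $H^1(X)$ and vanishes near the points where $\nu_s>0$. Testing (\ref{P}) with it gives $\int|\nabla\varphi|^2+\lambda\int Kf(u)\varphi=0$. Since $f(u)\varphi>0$ where $u<0$, we get $u\geq0$. Away from the points where $\nu_s>0$ we have $\Delta u=cu$ with $c\in L^p$, so $u>0$ by Harnack's inequality \cite{Se}. As $u\to+\infty$ at those points, $\inf u>0$.

Finally, (\ref{dens}) follows from $u=-2\nu_s\ln|z|+O(1)$ and $(\mathcal F)$.\qeda

To a solution $u$ we associate the number and the quadratic form
\begin{equation}\label{ZQ}
Z(u)=\int_XKG(u),\qquad Q(\psi)=\int_X\big(|\nabla\psi|^2+\lambda Kf'(u)\psi^2\big).
\end{equation}
We have $0<Z(u)<Z_*:=G(b)\int_XK$. The form $Q$ on $H^1(X)$ defines the linearized operator $-\Delta+\lambda Kf'(u)$. Its potential is in $L^p$, so its spectrum is discrete and its eigenfunctions belong to $\CD$. If $\psi$ is a first eigenfunction, so is $|\psi|$. By the strong maximum principle, $\psi$ then has a strict constant sign in the connected set $X\setminus S$.

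\subsection{Basic estimates}

\begin{lemma}\label{jet}
Let $\chi\in\CD$ satisfy $|\Delta\chi|\leq C|z|^{2\gamma}$ near $s$, where $\gamma>-1$, and let $r=\lceil\gamma\rceil$. There exist complex numbers $c_0,\dots,c_{r-1}$, which depend linearly on $\chi$, such that
$$
\partial_z\chi=\sum_{j=0}^{r-1}c_jz^j+O(|z|^\gamma)\quad{\rm as}\;\;z\to0.
$$
In particular $|\nabla\chi|=O(|z|^\gamma)$ if $\gamma\leq0$.
\end{lemma}
{\bf Proof.} Let $h$ be the Euclidean Laplacian of $\chi$ in a small disk $B$ centered at $0$. Up to a holomorphic function, $\partial_z\chi$ is equal to $\frac1{4\pi}\int_B\frac{h(y)}{z-y}dy$. We insert
$$
\frac1{z-y}=-\sum_{j=0}^{r-1}\frac{z^j}{y^{j+1}}+\frac{z^r}{y^r(z-y)}.
$$
All the integrals converge, because $2\gamma-r>\gamma-1>-2$. The last term contributes at most
$$
C|z|^r\int_B\frac{|y|^{2\gamma-r}}{|z-y|}dy\leq C\Big(|z|^r+|z|^{2\gamma+1}\ln\frac1{|z|}\Big)\leq C|z|^\gamma.
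$$
The $c_j$ are uniquely determined since $r-1<\gamma$, hence they are linear in $\chi$.\qeda

The next lemma lets us integrate by parts across $S$.

\begin{lemma}\label{ibp}
Let $W\in C^\infty(X\setminus S)$ be bounded. Assume that $\Delta W=R+D$ in $X\setminus S$, where $R\in L^1(X)$ and $D\geq0$. Then, for every nonnegative $\varphi\in\CD$,
$$
\int_XW\Delta\varphi=\int_X\varphi R+\int_X\varphi D.
$$
\end{lemma}
{\bf Proof.} Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ in $(-\infty,1]$ and $\zeta=0$ in $[2,\infty)$. For small $\epsilon>0$, put $\eta_\epsilon=\zeta(\ln|z|/\ln\epsilon)$ near each $s$ and $\eta_\epsilon=1$ elsewhere. As $\epsilon\downarrow0$, $\eta_\epsilon$ increases to $1$ in $X\setminus S$, and
$$
\|\Delta\eta_\epsilon\|_{L^1}+\|\nabla\eta_\epsilon\|_{L^2}^2=O(|\ln\epsilon|^{-1}).
$$
Hence $\Delta(\eta_\epsilon\varphi)\to\Delta\varphi$ in $L^1(X)$. We test the equation with $\eta_\epsilon\varphi$ and pass to the limit, using monotone convergence for the term in $D$.\qeda

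Let $u$ be a solution, let $\Psi$ be smooth in $(b,\infty)$, and let $g=\lambda Ke^{-\Psi(u)}g_*$. Since $Kg_*$ is flat, the Gauss curvature of $g$ in $X\setminus S$ is $\frac12\Delta_g\Psi(u)$. Let $\chi$ be smooth, and let $\Hess\chi$ be the trace-free part of its Hessian for $g$. With all norms and products taken in $g$, Bochner's formula for $W=|\nabla\chi|^2$ reads
\begin{equation}\label{boch}
\Delta_gW=2|\Hess\chi|^2+(\Delta_g\chi)^2+2\langle\nabla\chi,\nabla\Delta_g\chi\rangle+\big(\Psi'(u)\Delta_gu+\Psi''(u)|\nabla u|^2\big)W.
\end{equation}
We shall complete squares by means of
\begin{equation}\label{E}
E_\pm(\psi,\chi):=\psi^2\pm2\psi\langle\nabla u,\nabla\chi\rangle+|\nabla u|^2|\nabla\chi|^2\geq\big(|\psi|-|\nabla u||\nabla\chi|\big)^2.
\end{equation}
The cases of equality will be excluded by the following result.

\begin{lemma}\label{rigid}
Let $g=\lambda KG(u)g_*$ or $g=\lambda Kf(u)g_*$. Let $Y$ be a vector field in $X\setminus S$ which is locally the $g$-gradient of a function $\chi$ with $\Hess\chi=0$. If $|Y|_g$ and $|\nabla u|_g|Y|_g$ are bounded, then $Y=0$.
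\end{lemma}
{\bf Proof.} The condition $\Hess\chi=0$ says that $Y$ is a holomorphic vector field. Let $Y(z)$ be its coefficient near $s$.

Suppose $\nu_s\neq0$. Lemma \ref{jet}, applied to (\ref{Pw}) with $\gamma=\min\{\alpha_s,0\}$, gives $|\nabla w|=o(|z|^{-1})$. Hence $|\nabla u|\geq c|z|^{-1}$ near $s$. The product $|\nabla u|_g|Y|_g$ is unchanged under a conformal change of $g$, so $Y(z)=O(|z|)$. The order of $Y$ at $s$ is thus at least $1$, and $1>-\alpha_s$.

Suppose $\nu_s=0$. Then $g\asymp|z|^{2\alpha_s}|dz|^2$, so the order of $Y$ at $s$ is at least $-\alpha_s$.

Therefore $Y$ is meromorphic in $X$. If $Y\not\equiv0$, the sum of its orders is strictly larger than $-\sum\alpha_s$, because some $\nu_s$ is nonzero. This is impossible, since both numbers are equal to the Euler characteristic of $X$.\qeda

\section{Morse index}

\begin{proposition}\label{spec}
Let $u$ be a solution of (\ref{P}). There exists a subspace $\CD_0\subset\CD$, of codimension at most $2d$, such that
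\begin{equation}\label{key1}
Q(\psi)+\frac\lambda{Z(u)}\Big(\int_XKf(u)\psi\Big)^2>0\quad\text{for all }\psi\in\CD_0\setminus\{0\}.
\end{equation}
Consequently $\iota(u)\leq2d+1$. If $d=0$, (\ref{key1}) holds for all $\psi\in\CD\setminus\{0\}$.
\end{proposition}
{\bf Proof.} {\it Step 1: an auxiliary potential.} Put $\rho=\lambda KG(u)$ and $g=\rho g_*$. We write $F'$, $F''$ for $F'(u)$, $F''(u)$, so that $\Delta_gu=F'$ in $X\setminus S$. Given $\psi\in\CD$, let
$$
c=\frac{\int_X\rho F'\psi}{\int_X\rho}=\frac1{Z(u)}\int_XKf(u)\psi,
$$
and let $\chi\in\CD$ be the solution with mean zero of
$$
\Delta\chi=\rho(F'\psi-c).
$$
Since $F'\psi$ is bounded, (\ref{dens}) allows us to apply Lemma \ref{jet} with $\gamma=\gamma_s$. It provides $\lceil\gamma_s\rceil$ complex coefficients at each $s$, all linear in $\psi$.

If $X$ is a torus, we fix a point of $S$ and subtract from $\chi$ the real linear function on $\R^2$ which cancels the coefficient $c_0$ at that point. The new function, still denoted by $\chi$, is multivalued. Its gradient is single-valued and its Laplacian is unchanged, and only these will be used.

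In both cases $d$ complex coefficients remain. Let $\CD_0$ be the space of those $\psi$ for which they all vanish. If $\psi\in\CD_0$, then $|\nabla\chi|=O(|z|^{\gamma_s})$ near each $s$. By (\ref{dens}), $W=|\nabla\chi|_g^2$ is bounded.
\smallskip

\noindent{\it Step 2: the identity.} We apply (\ref{boch}) with $\Psi=F$. Since $\Delta_g\chi=F'\psi-c$ and $\nabla\Delta_g\chi=F'\nabla\psi+F''\psi\nabla u$, we find, in the metric $g$,
$$
\Delta_gW=2|\Hess\chi|^2+(F'\psi-c)^2+2F'\langle\nabla\chi,\nabla\psi\rangle+2F''\psi\langle\nabla\chi,\nabla u\rangle+\big(F'^2+F''|\nabla u|^2\big)W.
$$
This can be written
\begin{equation}\label{specid}
\Delta_gW=(F'\psi-c)^2-|\nabla\psi|^2-F''\psi^2+D,
\end{equation}
where
$$
D=2|\Hess\chi|^2+|\nabla\psi+F'\nabla\chi|^2+F''E_+(\psi,\chi)\geq0.
$$
By Lemma \ref{F}, the first three terms on the right of (\ref{specid}) are integrable for $g$. We multiply (\ref{specid}) by $\rho$ and use Lemma \ref{ibp} with $\varphi=1$. Taking into account (\ref{fp}) and
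$$
\int_X\rho(F'\psi-c)^2=\int_X\rho F'^2\psi^2-\lambda Z(u)c^2,
$$
we obtain
$$
Q(\psi)+\lambda Z(u)c^2=\int_X\rho D\geq0.
$$

\noindent{\it Step 3: conclusion.} If $D\equiv0$, then $\Hess\chi=0$ and, by (\ref{E}), $|\nabla u|_g|\nabla\chi|_g=|\psi|$. Lemma \ref{rigid} gives $\nabla\chi=0$, hence $\psi=0$. This proves (\ref{key1}).

In particular $Q$ is positive definite on the subspace of $\CD_0$ where $\int_XKf(u)\psi=0$, whose codimension in $\CD$ is at most $2d+1$. This subspace meets the span of the eigenfunctions with nonpositive eigenvalue only at $0$. Hence $\iota(u)\leq2d+1$.\qeda

\noindent{\bf Proof of Theorem \ref{index}.} Combine Proposition \ref{spec} with (\ref{dCS}) and (\ref{dGM}).\qeda

\section{The curve of solutions}

We now treat $\lambda$ as an unknown and prescribe $Z(u)$ instead. The mean value of $w$ over $X$ is denoted by $\overline w$.

\begin{proposition}\label{curve}
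Assume that $d=0$. For each $Z\in(0,Z_*)$ there is exactly one pair $(\lambda(Z),u_Z)$ which solves (\ref{P}) with $Z(u_Z)=Z$. Writing $u_Z=U+w_Z$, the map $Z\mapsto(\lambda(Z),w_Z)$ is smooth with values in $\R\times W^{2,p}(X)$. Moreover:
\smallskip

\noindent$(i)$ $\lambda(Z)\to\infty$ as $Z\to0$ and as $Z\to Z_*$. If $b=-\infty$, then $\overline w_Z\to+\infty$ as $Z\to0$ and $\overline w_Z\to-\infty$ as $Z\to Z_*$.
\smallskip

\noindent$(ii)$ The function $Z\lambda(Z)$ has a positive derivative.
\smallskip

\noindent$(iii)$ If $\lambda'(Z)>0$, $u_Z$ is strictly stable. If $\lambda'(Z)<0$, it is nondegenerate with Morse index one. If $\lambda'(Z)=0$, then $\partial_Zw_Z$ belongs to the kernel of the linearized operator and is negative in $X\setminus S$.
\end{proposition}
{\bf Proof.} We multiply all the $\nu_s$ by $t\in(0,1]$. This preserves $(\mathcal K)$ and $(\mathcal F)$. It also preserves the condition $d=0$: the $\gamma_s$ do not increase, they remain larger than $-1$, and on a torus they remain positive. Fix $Z\in(0,Z_*)$ and define, for $t\in[0,1]$,
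$$
\Phi_t(\lambda,w)=\Big(\Delta w-\lambda Kf(tU+w)+4\pi\nu t,\ \int_XKG(tU+w)-Z\Big).
$$
By $(\mathcal F)$, $\Phi_t$ is a smooth map from $\R\times W^{2,p}(X)$ to $L^p(X)\times\R$. By dominated convergence, $\Phi_t$ and its differential are jointly continuous in $(t,\lambda,w)$. Let $c_Z\in(b,\infty)$ be the constant such that $G(c_Z)\int_XK=Z$, and set
$$
\CS=\big\{(t,\lambda,w):\ 0<t\leq1,\ \lambda>0,\ \Phi_t(\lambda,w)=0\big\}\cup\big\{(0,0,c_Z)\big\}.
$$

\noindent{\it Step 1: the projection $(t,\lambda,w)\mapsto t$ is a local homeomorphism from $\CS$ to $[0,1]$.} At a point of $\CS$, with $u=tU+w$, the differential of $\Phi_t$ is
$$
(\mu,\psi)\mapsto\Big(\Delta\psi-\lambda Kf'(u)\psi-\mu Kf(u),\ -\int_XKf(u)\psi\Big).
$$
It is a Fredholm operator of index zero. If $(\mu,\psi)$ is in its kernel, then $\psi\in\CD$, $\int_XKf(u)\psi=0$ and
$$
Q(\psi)=-\mu\int_XKf(u)\psi=0.
$$
For $t>0$, Proposition \ref{spec} gives $\psi=0$. For $t=0$ we have $\lambda=0$, so $\psi$ is constant, and again $\psi=0$. In both cases $\mu=0$, and the differential is invertible.

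The implicit function theorem now gives a unique local branch of zeros, parametrized by $t$. Along this branch $\lambda\int_XKf(u)=4\pi\nu t$, and the integral remains positive by continuity. Hence $\lambda>0$ for $t>0$, and the branch lies in $\CS$.
\smallskip

\noindent{\it Step 2: $\CS$ is compact.} Let $(t_i,\lambda_i,w_i)\in\CS$ and $u_i=t_iU+w_i$. We have $u_i>b$ by Proposition \ref{reg}, so $f(u_i)>0$. Then (\ref{flux}) gives $\|\Delta w_i\|_{L^1}\leq8\pi\nu$, and $w_i-\overline w_i$ is bounded in $W^{1,1}(X)$. After extraction, $t_i\to t$, $w_i-\overline w_i$ converges almost everywhere to a finite function, and $\overline w_i$ has a limit in $[-\infty,+\infty]$. There are three cases.
\smallskip

(a) If this limit is $+\infty$, then $\int_XKG(u_i)\to0$.

(b) If it is $-\infty$, then $b=-\infty$ and $\int_XKG(u_i)\to Z_*$.

(c) If it is finite, $u_i$ converges almost everywhere to a finite function $u\geq b$, and $\int_XKG(u_i)\to\int_XKG(u)$.
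\smallskip

\noindent Since $\int_XKG(u_i)=Z\in(0,Z_*)$, we are in case (c), and $u>b$ on a set of positive measure. Thus $\int_XKf(u_i)\to\int_XKf(u)>0$, and
$$
\lambda_i\to\lambda:=\frac{4\pi\nu t}{\int_XKf(u)}.
$$
By dominated convergence $\Delta w_i$ converges in $L^p(X)$. Therefore $w_i\to w$ in $W^{2,p}(X)$, with $\Phi_t(\lambda,w)=0$. If $t>0$, then $\lambda>0$. If $t=0$, then $\lambda=0$ and $w$ is constant, so $w=c_Z$. In both cases the limit belongs to $\CS$.
\smallskip

\noindent{\it Step 3: existence and uniqueness.} By Steps 1 and 2, the number of points of $\CS$ above $t$ is finite and independent of $t\in[0,1]$. It is equal to one at $t=0$, hence also at $t=1$. Smoothness in $Z$ follows from the invertibility proved in Step 1.
\smallskip

\noindent{\it Step 4: the ends of the curve.} By (\ref{flux}), it suffices to show that $\int_XKf(u_Z)\to0$ at both ends. As $Z\to0$ this follows from $f\leq aG$. As $Z\to Z_*$, the nonnegative function $K(G(b)-G(u_Z))$ tends to $0$ in $L^1(X)$. Hence $u_Z\to b$ in measure, and $f(u_Z)\to0$ in measure and boundedly.

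If $b=-\infty$, the limit in case (c) lies in $(0,Z_*)$. The alternative (a)--(c), applied to a sequence $u_{Z_i}$, then gives the behavior of $\overline w_Z$. This proves $(i)$.
\smallskip

\noindent{\it Step 5: the tangent vector.} The function $\psi=\partial_Zw_Z$ belongs to $\CD$ and satisfies
\begin{equation}\label{tan}
\Delta\psi-\lambda Kf'(u_Z)\psi=\lambda'Kf(u_Z),\qquad\int_XKf(u_Z)\psi=-1.
\end{equation}
Hence $Q(\psi)=\lambda'$, and (\ref{key1}) becomes $\lambda'+\lambda/Z>0$. This is $(ii)$.

Recall that $\iota(u_Z)\leq1$. If $\lambda'<0$, there is a negative eigenvalue and all the others are positive. If $\lambda'=0$, $\psi$ lies in the kernel, so it is a first eigenfunction, and it is negative by (\ref{tan}). Finally let $\lambda'>0$. The form $Q$ is positive definite on the hyperplane $\{\varphi\in\CD:\int_XKf(u_Z)\varphi=0\}$. By (\ref{tan}), $\psi$ is $Q$-orthogonal to this hyperplane, and $Q(\psi)>0$. Thus $Q$ is positive definite on $\CD$, and $(iii)$ is proved.\qeda

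\noindent{\bf Proof of Theorem \ref{grav}, parts $(i)$ and $(ii)$.} By (\ref{dGM}), assumption (\ref{win}) means that $\nu>0$ and $d=0$. Proposition \ref{curve} therefore applies. Here $G(u)=\frac1a(1+e^u)^{-a}$, so that $\mathcal A=aZ\lambda(Z)$ is strictly increasing.

The functions $f$ and $G$ extend to bounded holomorphic functions in the strip $|{\rm Im}\,u|<\pi/2$. Hence $\Phi_1$ is real-analytic, and so is the curve. Since $\lambda(Z)$ is analytic and tends to infinity at both ends of $(0,Z_*)$, its level sets are finite. Part $(ii)$ follows with $A_*=\min\lambda(Z)$.\qeda

\section{Exact multiplicity}

\subsection{Turning points}

The direction of a turning point is given by the sign of a cubic integral. Although $f''$ changes sign for (\ref{CS}) and for (\ref{GM}), the sign of this integral can be determined.

\begin{lemma}\label{fold}
Let $u$ be a solution of (\ref{P}), and let $\psi\in\CD$ be positive in $X\setminus S$ and satisfy $\Delta\psi=\lambda Kf'(u)\psi$. If $|\nabla\psi|^2/(Kf(u))$ is bounded, then
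$$
\int_XKf''(u)\psi^3<0.
$$
\end{lemma}
{\bf Proof.} Put $\rho=\lambda Kf(u)$ and $g=\rho g_*$, and write $H'$, $H''$ for $H'(u)$, $H''(u)$. In $X\setminus S$,
$$
\Delta_gu=1,\qquad\Delta_g\psi=H'\psi.
$$
The function $W=|\nabla\psi|_g^2$ is bounded by assumption. Formula (\ref{boch}), with $\Psi=-H$ and $\chi=\psi$, gives
$$
\Delta_gW=2|\Hess\psi|^2+H'^2\psi^2+2H'W+2H''\psi\langle\nabla u,\nabla\psi\rangle-\big(H'+H''|\nabla u|^2\big)W.
$$
We add and subtract $H''\psi^2$. Since $H'^2+H''=f''/f$, we obtain
\begin{equation}\label{foldid}
\Delta_gW-H'W=\frac{f''(u)}{f(u)}\psi^2+D,\qquad D=2|\Hess\psi|^2-H''E_-(\psi,\psi)\geq0.
\end{equation}
In the metric $g_*$ this is
$$
\Delta W=\lambda Kf'(u)W+\lambda Kf''(u)\psi^2+\rho D,
$$
and the first two terms on the right are integrable. We apply Lemma \ref{ibp} with $\varphi=\psi$. The terms containing $W$ cancel because of the equation satisfied by $\psi$, and there remains
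$$
\lambda\int_XKf''(u)\psi^3=-\int_X\rho\,\psi D.
$$
If $D\equiv0$, then $\Hess\psi=0$ and $|\nabla u|_g|\nabla\psi|_g=\psi$. Lemma \ref{rigid} would give $\nabla\psi=0$ and then $\psi=0$. Hence the right-hand side is negative.\qeda

\begin{proposition}\label{two}
Assume that one of the following conditions holds:
\smallskip

\noindent$(A)$ $X$ is a torus, $S=\{0\}$ and $a\nu\leq1$;
\smallskip

\noindent$(B)$ $X$ is the sphere and $\hat\gamma_s\leq0$ for all $s\in S$.
\smallskip

\noindent Then $d=0$, and there exists $Z_c\in(0,Z_*)$ such that $\lambda'<0$ in $(0,Z_c)$, $\lambda'>0$ in $(Z_c,Z_*)$ and $\lambda''(Z_c)>0$. Consequently (\ref{P}) has no solution, exactly one or exactly two, according as $\lambda$ is smaller than, equal to or larger than $\lambda(Z_c)$. In case $(A)$, every solution is invariant under the isometries of $X$ which fix $0$.
\end{proposition}
{\bf Proof.} In both cases $d=0$ by (\ref{gam}), so Proposition \ref{curve} applies.
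\smallskip

\noindent{\it Step 1: symmetry in case $(A)$.} Let $\Theta$ be an isometry fixing $0$. Then $u_Z\circ\Theta$ is a solution with the same values of $\lambda$ and $Z$. By uniqueness, $u_Z\circ\Theta=u_Z$. In particular $u_Z$ is even for every $Z$, and so is $\partial_Zw_Z$.
\smallskip

\noindent{\it Step 2: the gradient bound.} Let $\lambda'(Z)=0$, $u=u_Z$ and $\psi=-\partial_Zw_Z$. By Proposition \ref{curve}-$(iii)$, $\psi$ is positive in $X\setminus S$ and $\Delta\psi=\lambda Kf(u)H'(u)\psi$. The function $H'(u)$ is bounded, by Lemma \ref{F} and Proposition \ref{reg}. Thus $|\Delta\psi|\leq C|z|^{2\hat\gamma_s}$ near $s$.

In case $(B)$, Lemma \ref{jet} gives $|\nabla\psi|=O(|z|^{\hat\gamma_s})$. In case $(A)$ we have $\hat\gamma_0=a\nu\in(0,1]$, and the same lemma gives $\partial_z\psi=c_0+O(|z|^{\hat\gamma_0})$. Here $\partial_z\psi$ is odd by Step 1, so $c_0=0$. In both cases (\ref{dens}) shows that $|\nabla\psi|^2/(Kf(u))$ is bounded.
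\smallskip

\noindent{\it Step 3: the direction of the turning points.} We differentiate the first equation in (\ref{tan}) at a point where $\lambda'(Z)=0$. The function $v=\partial_Z^2w_Z$ satisfies
$$
\Delta v-\lambda Kf'(u)v=\lambda''Kf(u)+\lambda Kf''(u)\psi^2.
$$
We multiply by $\psi$ and integrate. The left-hand side disappears and $\int_XKf(u)\psi=1$. By Lemma \ref{fold},
$$
\lambda''(Z)=-\lambda\int_XKf''(u)\psi^3>0.
$$
Thus every critical point of $\lambda(Z)$ is a strict local minimum. There is at most one, since two of them would be separated by a local maximum. There is at least one, since $\lambda(Z)\to\infty$ at both ends. All the solutions of (\ref{P}) lie on the curve, and the count follows.\qeda

\subsection{Proof of Theorem \ref{main}}

After a translation and a dilation, (\ref{CS}) with $N=1$ is equation (\ref{P}) with $S=\{0\}$ and $a=\nu=1$. Condition $(A)$ holds. Proposition \ref{two} gives the number of solutions, with $\lambda_*=\lambda(Z_c)$, together with the shape of the curve and the symmetry. For $\lambda>\lambda_*$, one solution has $Z>Z_c$ and the other has $Z<Z_c$. By Proposition \ref{curve}-$(iii)$, the first is strictly stable and the second is nondegenerate with Morse index one.\qeda

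\noindent{\bf Proof of Theorem \ref{grav}, part $(iii)$.} If $M=0$, (\ref{dGM}) shows that $(B)$ reduces to $2aN+a\beta_++\beta_-\leq4$. For $\beta\geq0$ this is contained in (\ref{win}). For $\beta<0$ it is the condition $\beta\geq2aN-4$. We conclude by Proposition \ref{two}.\qeda

\begin{corollary}\label{crystal}
Let $\Gamma$ be a finite group of orientation-preserving isometries of $T$ which preserves the measure $\sum n_j\delta_{p_j}$. Assume that each $n_j$ is smaller than the order $r_j$ of the stabilizer of $p_j$. Then there exists $\lambda_*>0$ such that (\ref{CS}) has no $\Gamma$-invariant solution if $\lambda<\lambda_*$, exactly one if $\lambda=\lambda_*$, and exactly two if $\lambda>\lambda_*$.
\end{corollary}
{\bf Proof.} The group $\Gamma$ contains a nontrivial rotation, so $T/\Gamma$ is conformally a sphere. Invariant solutions of (\ref{CS}) correspond to solutions of (\ref{P}) on this sphere, $Kg_*$ being the quotient metric and $S$ the set of branch values. Below a point whose stabilizer has order $r$ we have $\alpha_s=\frac1r-1$. Moreover $\nu_s=n_j/r_j$ below $p_j$, and $\nu_s=0$ at the other points of $S$. Since $n_j+1\leq r_j$, condition $(B)$ holds.\qeda

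For the hexagonal torus and the rotation of order six, this covers the honeycomb lattice, the kagome lattice, and the triangular lattice of vortices of multiplicity at most five.

\section{Multiple solutions and nonexistence}

\subsection{Topological solutions}

\noindent{\bf Proof of Theorem \ref{many}.} We take $a=2/N$, $M=N-1$ and $\beta=0$. For $N\geq3$, (\ref{fin}) and (\ref{win}) hold and $\nu=1$. We shall let $N\to\infty$ and compute the limit of $\lambda(Z)$ at selected points of the curve.

Let $\CG(x,y)$ be the Green function of $-\Delta$ on the sphere $X$, with mean zero, and put $\CG\mu=\int\CG(\cdot,y)d\mu(y)$. Let $\mu_N$ and $\mu'_N$ be the uniform probability measures on $\{p_j\}$ and on $\{q_j\}$. The function $\ln K-8\pi\CG\mu_N$ is bounded and harmonic outside $S$, hence constant. Absorbing this constant in $\lambda$, we have
\begin{equation}\label{KN}
K=e^{8\pi\CG\mu_N},\qquad aU=8\pi\CG\mu_N-8\pi\tfrac{N-1}N\CG\mu'_N.
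\end{equation}

\noindent{\it Step 1: choice of the points.} Let $\xi\in[0,1]$ be the height function on $X$, normalized so that $\{\xi<t\}$ has area $t$. For a function $V$ of $\xi$ we have $\Delta V=4\pi(\xi(1-\xi)V')'$. Let $\theta:[0,1]\to[0,1]$ be smooth and nondecreasing, with $\theta(\xi)=\xi$ near $0$ and $\theta=1$ in $[\frac12,1]$. Define $V_0$ by $V_0'=\theta/\xi$. Then $V_0'>0$ and
$$
\Delta V_0=4\pi\big((1-\xi)\theta\big)'\geq-4\pi.
$$
Choose $\frac12<\xi_0<\dots<\xi_L<1$ and $\omega\in C_c^\infty(\frac12,1)$ with $\omega(\xi_i)=(-1)^i$. Let $V$ be $V_0+\epsilon\omega$ minus its mean value, where $\epsilon>0$ is so small that $V'>0$ and $\Delta V>-8\pi$. For some constant $\kappa$,
\begin{equation}\label{ci}
c_i:=V(\xi_i)=\ln\xi_i+\kappa+(-1)^i\epsilon,\qquad c_0<\dots<c_L.
\end{equation}
The measure $\mu$ with density $1+\Delta V/(8\pi)$ is a probability measure, and $8\pi\CG\mu=-V$. We choose the points, all distinct and in $\R^2$, in such a way that $\mu_N$ converges weakly to $\mu$ and $\mu'_N$ to the area measure.

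The map $y\mapsto\CG(\cdot,y)$ is continuous with values in $L^1(X)$. Hence (\ref{KN}) shows that $\ln K\to-V$ and $aU\to-V$ in $L^1(X)$.

Furthermore, $K$ is bounded in $L^2(X)$. Indeed, $X$ can be covered by finitely many small disks $B$ such that $\mu_N(2B)\leq\frac18$ for large $N$. In such a disk,
$$
K^2(x)\leq C\exp\Big(8\int_{2B}\ln\frac1{|x-y|}\,d\mu_N(y)\Big).
$$
By Jensen's inequality the right-hand side is at most an average of the functions $C|x-y|^{-1}$, whose integrals over $B$ are uniformly bounded. It follows that $K\to e^{-V}$ in $L^1(X)$.
\smallskip

\noindent{\it Step 2: oscillation of the curve.} By Proposition \ref{curve}-$(i)$ and the intermediate value theorem, for each $N$ there exist $Z_0>Z_1>\dots>Z_L$ such that $a\overline w_{Z_i}=c_i$. Since $\|\Delta w_{Z_i}\|_{L^1}\leq8\pi$, the difference $w_{Z_i}-\overline w_{Z_i}$ is bounded in $L^1(X)$ uniformly in $N$. As $a\to0$, we infer that
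$$
au_{Z_i}\to c_i-V\quad{\rm in}\;\;L^1(X).
$$
Now $f(u)=\frac{e^u}{1+e^u}(1+e^u)^{-a}$ lies between $0$ and $1$. When $a\to0$ and $au\to y$, it tends to $e^{-y}$ if $y>0$ and to $0$ if $y<0$. The set $\{V=c_i\}$ has measure zero, so (\ref{flux}) and (\ref{ci}) give
$$
\frac{4\pi}{\lambda(Z_i)}=\int_XKf(u_{Z_i})\longrightarrow\int_{\{V<c_i\}}e^{-V}e^{V-c_i}=\xi_ie^{-c_i}=e^{-\kappa-(-1)^i\epsilon}.
$$
For $N$ large, the numbers $\lambda(Z_i)$ thus lie alternately above and below $4\pi e^\kappa$. This value is taken in each of the $L$ intervals $(Z_{i+1},Z_i)$, which gives $L$ distinct topological solutions for the same $A_0$.\qeda

\subsection{Nonexistence}

The last statement holds for every exponent, without assumption (\ref{win}).

\begin{proposition}\label{nonex}
Assume (\ref{fin}), and let $\beta>-2(N-M)$. If $\int_{\R^2}{\bf P}dx\leq2\pi[2(N-M)+\beta]$, then (\ref{GM}) has no solution with exponent $\beta$. For any fixed $A_0$, the constants
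$$
C(u)=\lim_{|x|\to\infty}\big(u(x)-\beta\ln|x|\big)
$$
of the solutions with exponent $\beta$ form a bounded set.
\end{proposition}
{\bf Proof.} Since $0<f<1$, the first assertion follows from (\ref{flux}). For fixed $A_0$, (\ref{Pw}) shows that $w-\overline w$ is bounded in $W^{2,p}(X)$, hence in $C(X)$. If $|\overline w|\to\infty$ along a sequence of solutions, then $\int_XKf(u)\to0$, which contradicts (\ref{flux}). Thus $w$ is uniformly bounded, and $C(u)$ differs from $w(\infty)$ by a fixed constant.\qeda

Consequently, the sequences with $C(u)\to+\infty$ stated in Theorems 1.2-$(ii)$ and 1.5 of the arXiv version of \cite{CHV}, and in its Theorem 1.4 when $aN>1$, do not exist. In the range (\ref{win}), Theorems \ref{grav} and \ref{many} describe what happens instead.

\end{document}
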